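\documentclass[aps,prd,amsmath,amssymb,nofootinbib,reprint]{revtex4-1}
\begin{document}

\title{Bare $b\bar s$ content of the lowest lying even-parity $\bar B_s$ mesons: chiral dynamics, kaon number, and regulator-independent bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral amplitudes that couple $\bar BK$ pairs to a quark model state describe the meson recently found by LHCb at 5699 MeV. They give a compositeness $P$ of about one half or less, and the remainder has been attributed to the bare $b\bar s$ state. We show that the bare-state probability $Z$ is substantially smaller than $1-P$. The difference is kaon number carried by the derivative vertices. We then derive two optimal upper bounds on $Z$, valid for any regulator, any number of bare states and any couplings, and show that they survive the inclusion of $\bar B_s\eta$. With the measured mass and a pole coupling of at most 34.5 GeV, the two-meson probability is at least 50\%, 61\% and 66\% for a lowest bare mass of 5801, 5830 and 5851 MeV. Published fits with bare masses above 5.8 GeV have $Z=0.27$--$0.39$, whereas $1-P=0.48$--$0.61$.
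\end{abstract}

\maketitle

\section{Introduction}

The $D_{s0}^\ast(2317)$ and $D_{s1}(2460)$~\cite{BaBar,CLEO} are much lighter than the P-wave $c\bar s$ levels of constituent quark models (CQMs)~\cite{GI}. They have been described as chiral partners of the ground states~\cite{BEH} and as $D^{(\ast)}K$ bound states~\cite{BCL,KL,Guo06}. Heavy quark symmetry requires a similar doublet in the bottom sector, and lattice QCD (LQCD) found it below the $\bar B^{(\ast)}K$ thresholds~\cite{Lang}.

Albaladejo, Fernandez-Soler, Nieves and Ortega~\cite{A17} analyzed those lattice levels with the Weinberg--Tomozawa (WT) interaction, one bare CQM state and a Gaussian regulator. They predicted masses of $5709\pm8$ and $5755\pm8$ MeV, and a molecular probability close to 50\%. LHCb has since observed a narrow state at $5698.9\pm1.5\pm0.6$ MeV~\cite{LHCb}, which we take to be the $\bar B_{s0}^\ast$. Recent LQCD binding energies are compatible with this assignment~\cite{HMS,GM}.

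The structure of the state is less clear. Ref.~\cite{A26} refits the amplitude of Ref.~\cite{A17} to the LHCb spectrum, finds a compositeness $P=0.44$--$0.49$, and assigns the rest to the bare state. Ref.~\cite{SMS} obtains $P=0.30$--$0.43$ with a sharp cutoff and several bare masses. These numbers suggest a mostly $b\bar s$ meson. The LQCD study of Ref.~\cite{GM} favors a molecule, but it warns that the weak-binding limit behind Weinberg's criterion~\cite{Weinberg} may receive large corrections. Each of the chiral estimates, in turn, rests on one regulator and one bare state.

The quantity $P$ comes from a well known sum rule~\cite{Gamermann,HJH,SHJ}, in which $1-P$ measures the energy dependence of the potential. For an energy-independent contact term plus a bare pole, $1-P$ is the bare-state probability~\cite{SHJ,Cincioglu}. Any further energy dependence is usually interpreted as a missing channel~\cite{SHJ,Sekihara}. Nagahiro and Hosaka~\cite{NH} have stressed that the bare-state probability is not an observable, since it changes when the regulator and the interaction are varied together.

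In this work we show that chiral symmetry limits this freedom. We first separate the residue $Z$ of the bare fields from the rest of $1-P$, and identify that rest as kaon number. We then prove that
\begin{equation}\label{eq:main}
Z\le\frac{g^2}{4\,|V_{\rm c}(M^2)|\,(m_0^2-M^2)},
\end{equation}
where $M$ and $g$ are the mass and the $\bar BK$ coupling of the physical state, $V_{\rm c}$ is the WT potential, and $m_0$ is the lowest bare mass. The regulator and the bare couplings do not appear. We also give bounds in which $g$ is replaced by $P$ or by the scattering length, and one that needs no bare mass. All of them refer to ladder amplitudes with the leading chiral kernel, the framework of Ref.~\cite{A17}. They are not theorems about QCD.

\section{Isoscalar $\bar B^{(\ast)}K\to\bar B^{(\ast)}K$ scattering}

\subsection{Interactions}

We write the formulae for $J^P=0^+$. The $1^+$ case follows from $m_B\to m_{B^\ast}$, with the $j=3/2$ doublet decoupled. The S-wave amplitude is
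\begin{equation}\label{eq:T}
T^{-1}=V^{-1}-G,\qquad -V=W+b\,\sigma,
\end{equation}
where $W=-V_{\rm c}$ and
\begin{align}
W(s)&=\frac{3s-2(m_B^2+m_K^2)-(m_B^2-m_K^2)^2/s}{4f^2},\\
b(s)&=\frac{m_B\,(s-m_B^2+m_K^2)^2}{f^2s},\\
\sigma(s)&=\sum_n\frac{c_n^2\,m_n}{m_n^2-s}.
\end{align}
With one term in $\sigma$ this is the potential of Ref.~\cite{A17}. We allow any number of bare states, with arbitrary real couplings $c_n$ and masses $m_n\ge m_0>M$.

Functions written without an argument are evaluated at the bound state, $s=M^2$, and primes denote $d/ds$. There $W$, $W'$, $b$ and $b'$ are positive. The loop function $G$ is only required to be real and analytic near $M^2$, with $G'\le0$. This covers sharp, Gaussian and subtracted regulators.

The one property of the bare spectrum that we need holds term by term:
\begin{equation}\label{eq:sig}
0\le\sigma'\le\frac{\sigma}{d},\qquad d\equiv m_0^2-M^2 .
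\end{equation}

\subsection{Bound states, couplings and the bare-state probability}

Near the pole $T\simeq g^2/(s-M^2)$, and $G=1/V$ at the pole. Let $u_n^2=b\,c_n^2m_n$ be the squared vertex of the $n$th bare field. Its dressed propagator is
\begin{equation}
\frac{1}{s-m_n^2}+\frac{u_n^2}{(s-m_n^2)^2}\,(G+GTG),
\end{equation}
whose residue at $M^2$ is
\begin{equation}\label{eq:Zn}
Z_n=\frac{g^2u_n^2}{V^2\,(m_n^2-M^2)^2}.
\end{equation}
This is the field renormalization constant of Ref.~\cite{Weinberg}. Differentiating the pole condition shows that it also equals $\partial M^2/\partial m_n^2$ at fixed vertex. We define $Z=\sum_nZ_n$.

The relation $dT^{-1}/ds=1/g^2$ now reads
\begin{equation}\label{eq:sum}
1=P+Y+Z,
\end{equation}
with
\begin{equation}\label{eq:PYZ}
P=-g^2G',\quad Y=g^2\frac{W'+b'\sigma}{V^2},\quad Z=g^2\frac{b\sigma'}{V^2}.
\end{equation}
Here $P$ is the quantity quoted in Refs.~\cite{A17,A26,SMS}. The term $Y$ is strictly positive, and it remains when all bare states are removed. It is convenient to introduce
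\begin{equation}
y=\frac{b\sigma}{W},\qquad h^2=\frac{g^2W'}{W^2},\qquad \kappa=\frac{Wb'}{W'b},
\end{equation}
so that
\begin{equation}\label{eq:Yy}
Y=h^2\,\frac{1+\kappa y}{(1+y)^2}.
\end{equation}

\subsection{Kaon number}\label{sec:number}

We show that $Y$ belongs to the two-meson component. In this subsection we take the heavy quark limit. With $\omega=\sqrt s-m_B$ and $\Delta_n=m_n-m_B$,
\begin{equation}\label{eq:static}
-\frac{V}{2m_B}=\frac{\omega}{f^2}+\frac{\omega^2}{f^2}\sum_n\frac{c_n^2}{\Delta_n-\omega},
\end{equation}
and $2m_BG$ depends only on $\omega$. A common shift of $M$, $m_B$ and all $m_n$ therefore preserves the pole condition. It follows that
\begin{equation}\label{eq:FH}
\frac{\partial M}{\partial m_B}=1-\sum_n\frac{\partial M}{\partial m_n}=1-Z=P+Y.
\end{equation}
The heavy masses enter the static Hamiltonian only as coefficients of the heavy-meson number operators. By the Feynman--Hellmann theorem, $P+Y$ is then the probability that the $b$ quark sits in a $\bar B$ meson. In that case the strangeness of the state must be carried by a kaon.

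The origin of $Y$ can be seen without the on-shell approximation. Let $\phi(\vec x,t)$ be the kaon field accompanying the $\bar B$, and $\chi_n(t)$ the bare amplitudes. The ladder series is generated by
\begin{align}\label{eq:L}
L={}&\|\dot\phi\|^2-\langle\phi,\mathcal A\phi\rangle+i\chi^\dagger\dot\chi-\chi^\dagger\Delta\chi\nonumber\\
&+\Big(\tfrac i2\langle\phi,\mathcal U\dot\phi\rangle+i\chi^\dagger\mathcal C\dot\phi+{\rm c.c.}\Big).
\end{align}
Here $\mathcal A=m_K^2-\nabla^2$, $\mathcal U\ge0$ is the WT kernel, and $\mathcal C$ is the transition kernel. Neither kernel needs to be separable. Rank-one kernels give Eq.~\eqref{eq:static}.

The Noether charge for a common phase rotation of $\phi$ and $\chi$ is the strangeness. For a solution with time dependence $e^{-i\omega t}$, normalized to unit charge,
\begin{equation}\label{eq:Q}
1=\underbrace{2\omega\|\phi\|^2}_{P}+\underbrace{\langle\phi,\mathcal U\phi\rangle+2\,{\rm Re}\,\chi^\dagger\mathcal C\phi}_{Y}+\underbrace{\chi^\dagger\chi}_{Z}.
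\end{equation}
The canonical momentum of the kaon is $\pi=\dot\phi-\frac i2\mathcal U\phi-i\mathcal C^\dagger\chi$. Its number, $i\langle\phi,\pi\rangle+{\rm c.c.}$, is thus exactly $P+Y$. The usual compositeness keeps only the part of $\pi$ that is present for a free field.

The same modification of the norm is familiar from the bound-state approach to hyperons~\cite{CK}. A definition of compositeness through number operators was proposed in Ref.~\cite{Oller}. For the present amplitudes, the consequence is that the two-meson probability is $1-Z$.

In this limit $\kappa=2$, and $h=fg/(2m_B\omega)$ is the axial coupling given by the Goldberger--Treiman relation. The Cauchy--Schwarz inequality gives $Z\sum_nc_n^2\ge h^2y^2/(1+y)^2$, and the right side equals $h^2-Y$. If $\sum_nc_n^2\le1$, as the Adler--Weisberger sum rule suggests~\cite{CP}, then
\begin{equation}
P\le1-h^2,
\end{equation}
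with equality when there is no bare state. A strongly coupled pure molecule therefore cannot have $P$ close to one. The condition on the $c_n$ is not used below.

\subsection{Bounds for an arbitrary regulator}\label{sec:bounds}

We return to relativistic kinematics. Every amplitude of the form~\eqref{eq:T} satisfies
\begin{align}
Z&\le\frac{1-P}{1+d\,b'/b},\label{eq:I}\\
Z&\le\frac{g^2}{4Wd}.\label{eq:II}
\end{align}
The second inequality is Eq.~\eqref{eq:main}.

To prove the first, divide the expressions in Eq.~\eqref{eq:PYZ}:
\begin{equation}\label{eq:ratio}
\frac{Z}{1-P}=\frac{b\sigma'}{W'+b'\sigma+b\sigma'}.
\end{equation}
Since $W'>0$ and $\sigma\ge d\sigma'$, Eq.~\eqref{eq:I} follows. For the second, Eq.~\eqref{eq:sig} gives
\begin{equation}\label{eq:Zy}
Z\le\frac{g^2}{Wd}\,\frac{y}{(1+y)^2},
\end{equation}
and $y/(1+y)^2\le1/4$. The mechanism is simple. A weakly coupled bare state is hardly excited. A strongly coupled one makes $|V|$ large, and at fixed $g$ this reduces the kaon amplitude $|g/V|$ that excites it.

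Both bounds are optimal. One bare state of mass $m_0$ approaches equality in Eq.~\eqref{eq:I} as $c\to\infty$. It attains Eq.~\eqref{eq:II} for $c^2=Wd/(b\,m_0)$, which is $y=1$. The loop function must then have $G=-1/(2W)$ and $G'=-P/g^2$, with
\begin{equation}
P=1-\frac{(1+\kappa)h^2}{4}-\frac{g^2}{4Wd}.
\end{equation}
For the parameters used below $P$ is positive. A cutoff can be chosen to give this slope and a subtraction constant to give this value. The choice $c_n=0$ shows that there is no positive lower bound on $Z$ in this class.

Eq.~\eqref{eq:I} does not rely on on-shell factorization. The equation of motion from Eq.~\eqref{eq:L} is $(\Delta_n-\omega)\chi_n=\omega(\mathcal C\phi)_n$. Inserting it in Eq.~\eqref{eq:Q} and using $\mathcal U\ge0$ gives $Y\ge2\sum_n|\chi_n|^2(\Delta_n-\omega)/\omega$. Hence, for arbitrary kernels,
\begin{equation}
Z\le\frac{1-P}{1+2(m_0-M)/\omega},
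\end{equation}
which is the heavy quark limit of Eq.~\eqref{eq:I}.

\subsection{The $\bar B_s\eta$ channel}

Eqs.~\eqref{eq:I} and \eqref{eq:II} remain valid for the $\bar B_{s0}^\ast$ when $\bar B_s\eta$ is added as channel 2. In them, $g$ becomes the $\bar BK$ coupling $g_1$, and $P$ becomes $P_1+P_2$. We assume only that both loop functions are negative at the pole, as they are for a cutoff. The coupling $g_2$ need not be known.

The potential is now $-V_{ij}=W_{ij}+v_iv_j\sigma$. With the SU(3) coefficients of Refs.~\cite{Guo06,Liu}, $W_{11}=W$, $W_{22}=0$, $v_1=\sqrt b$, and
\begin{align}
W_{12}&=\frac{\sqrt3}{8f^2}\Big(3s-\Sigma-\frac{\mu_1\mu_2}{s}\Big),\\
\frac{v_2}{v_1}&=\sqrt{\frac{m_{B_s}}{3m_B}}\;\frac{s-\mu_2}{s-\mu_1}.
\end{align}
Here $\mu_1=m_B^2-m_K^2$, $\mu_2=m_{B_s}^2-m_\eta^2$, and $\Sigma$ is the sum of the four squared masses. The sign of $v_2/v_1$ is fixed because the bare state is a flavor antitriplet, the attractive eigenvector of the WT term. At the LHCb mass,
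\begin{equation}\label{eq:cond}
\frac{v_2}{v_1}=0.48<\frac{W_{12}}{W}=0.78 .
\end{equation}
Moreover $W_{12}'>0$. Since $v_i'/v_i=(s-\mu_i)^{-1}-(2s)^{-1}$, we also have $v_2'/v_2>v_1'/v_1$.

Put $x_i=-G_ig_i$. The pole condition is $g=-Vx$, so the symmetric matrix $|G|^{1/2}(-V)|G|^{1/2}$ has an eigenvalue equal to one. By Eq.~\eqref{eq:cond},
\begin{equation}
\det V=-W_{12}^2+\sigma v_2\,(Wv_2-2W_{12}v_1)<0 .
\end{equation}
The other eigenvalue is therefore negative. The off-diagonal entries are positive, so the eigenvector of the larger eigenvalue has components of equal sign. We may take $x_1,x_2>0$.

The analog of Eq.~\eqref{eq:Zn} gives $Z=\sigma'(v\cdot x)^2\le\sigma(v\cdot x)^2/d$. The first row of the pole condition and Eq.~\eqref{eq:cond} give
\begin{align}
g_1&=Wx_1+W_{12}x_2+v_1\sigma\,(v\cdot x)\nonumber\\
&\ge\Big(\frac W{v_1}+v_1\sigma\Big)(v\cdot x)\ge2\sqrt{W\sigma}\,(v\cdot x).
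\end{align}
This proves Eq.~\eqref{eq:II}. The sum rule becomes
\begin{equation}
1-P_1-P_2=\sum_{ij}x_iW'_{ij}x_j+2\sigma(v\cdot x)(v'\cdot x)+Z.
\end{equation}
The first term is positive. The second is at least $(b'/b)\,\sigma(v\cdot x)^2\ge(b'/b)\,dZ$. This proves Eq.~\eqref{eq:I}.

\subsection{Bounds from the scattering length and from the cutoff}

The coupling $g$ requires an extrapolation below threshold. In the single-channel case it can be traded for the scattering length $a_0<0$, defined by $T_+=-8\pi a_0\sqrt{s_+}$. Here $s_\pm=(m_B\pm m_K)^2$, and a subscript $+$ denotes a value at threshold.

Assume that $m_0^2>s_+$. Assume also that $G$ obeys a once-subtracted dispersion relation with spectral function $\rho=-{\rm Im}\,G$, where $0\le\rho\le k/(8\pi\sqrt s)$ and $k$ is the c.m. momentum. This includes any form factor bounded by one and any subtraction constant. It excludes the on-shell normalized Gaussian of Ref.~\cite{A17}.

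Let $\delta=s_+-M^2$ and $s=s_++\delta\tan^2\varphi$. Because $\sqrt{s-s_-}/s\le1/(2\sqrt{s_-})$, we can write
\begin{equation}
\rho=\rho_0\sqrt\delta\,\tan\varphi\;r(\varphi),\qquad \rho_0=\frac{1}{32\pi(m_B-m_K)},
\end{equation}
with $0\le r\le1$. The dispersion integrals become
\begin{align}
G-G_+&=\frac{2\rho_0\sqrt\delta}{\pi}\int_0^{\pi/2}r\,d\varphi,\label{eq:D}\\
-G'&=\frac{2\rho_0}{\pi\sqrt\delta}\int_0^{\pi/2}r\sin^2\varphi\,d\varphi .\label{eq:Gp}
\end{align}

We first bound Eq.~\eqref{eq:D} from below. Term by term, $\sigma_+\le\sigma d/(d-\delta)$. Hence $|V_+|\le W_++\beta y$, where
\begin{equation}
\beta=W\,\frac{b_+}{b}\,\frac{d}{d-\delta},
\end{equation}
which exceeds $W_+$ in our applications. Then
\begin{align}
G-G_+&=\frac1{T_+}-\frac{1}{W(1+y)}+\frac1{|V_+|}\nonumber\\
&\ge\frac1{T_+}-\frac{(\sqrt\beta-\sqrt W)^2}{W(\beta-W_+)}\equiv\frac{2\rho_0\sqrt\delta}{\pi}\,\theta .
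\end{align}
The last step uses $1/p+q^2/e\ge(1+q)^2/(p+e)$, with $p=W_++\beta y$, $e=\beta-W_+$ and $1+q=\sqrt{\beta/W}$. In our applications $0<\theta<\pi/2$.

Thus $\int r\,d\varphi\ge\theta$. Since $\sin^2\varphi$ increases, Eq.~\eqref{eq:Gp} is smallest when $r=1$ on $[0,\theta]$ and $r=0$ elsewhere (the bathtub principle~\cite{LL}). Therefore
\begin{equation}
-G'\ge\ell\equiv\frac{\rho_0}{\pi\sqrt\delta}\,(\theta-\sin\theta\cos\theta).
\end{equation}
Put $w=W'/W^2$. Eqs.~\eqref{eq:Yy} and \eqref{eq:Zy} give
\begin{align}\label{eq:III}
\frac{Z}{1-Z}&\le\frac{y/(Wd)}{\ell(1+y)^2+w(1+\kappa y)}\nonumber\\
&\le\frac{1/(Wd)}{2\ell+\kappa w+2\sqrt{\ell(\ell+w)}} .
\end{align}
We do not claim that this bound is optimal.

Alternatively, the bare masses can be eliminated. With $\xi=-WG=1/(1+y)\in(0,1]$, the sum rule is
\begin{equation}\label{eq:IV}
Z=1-g^2\Big\{-G'+w\,\big[\xi^2+\kappa\,\xi(1-\xi)\big]\Big\}.
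\end{equation}
For $0\le\kappa\le2$ the square bracket increases with $\xi$. For a sharp cutoff $\Lambda$ without subtraction, $\xi$ and $-G'$ increase with $\Lambda$. Lower bounds on $g$ and $\Lambda$ thus give an upper bound on $Z$ for any bare spectrum above $M$.

To evaluate it, note that $\sqrt{s-s_-}/s$ increases for $s<2s_-$. In that range and below the cutoff, $\rho\ge\rho_1\sqrt{s-s_+}$, with $\rho_1=\sqrt{m_Bm_K}/(8\pi s_+)$. If $\varphi_0$ corresponds to the smallest admitted cutoff, then
\begin{align}\label{eq:IVb}
-G&\ge\frac{2\rho_1\sqrt\delta}{\pi}(\tan\varphi_0-\varphi_0),\nonumber\\
-G'&\ge\frac{\rho_1}{\pi\sqrt\delta}(\varphi_0-\sin\varphi_0\cos\varphi_0).
\end{align}

\section{Results}

No new fit has been performed. All numbers below are published inputs or direct evaluations of the formulae above. We use $f=93$, $m_K=495.6$, $m_\eta=547.9$, $m_B=5279.5$, $m_{B^\ast}=5324.7$ and $m_{B_s}=5366.9$ MeV. At $M=5698.9$ MeV, in GeV units,
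\begin{gather}
W=511.4,\quad W'=107.6,\quad b=442.1,\quad b'/b=0.3816,\nonumber\\
\kappa=1.813,\quad\delta=0.8743,\quad W_+=605.0,\quad b_+=599.7 .
\end{gather}

\begin{table*}
\caption{\label{tab:fits}Decomposition $1=P+Y+Z$ for published amplitudes. The values of $M$, $m_0$, $c$ and $P$ are the central values of the cited works. The remaining columns follow from Eq.~\eqref{eq:ratio}, which does not depend on $f$. The contact term of Ref.~\cite{SMS} comes from vector meson exchange at $t=0$, and we approximate it by $W$.}
\begin{ruledtabular}
\begin{tabular}{lccccc|cccc}
Amplitude & $J^P$ & $M$ [MeV] & $m_0$ [MeV] & $c$ & $P$ & $Z/(1-P)$ & $Y$ & $Z$ & $1-Z$\\ \hline
Ref.~\cite{A17}, set (a) & $0^+$ & 5711 & 5851 & 0.74 & 0.518 & 0.559 & 0.21 & 0.27 & 0.73\\
 & $1^+$ & 5752 & 5883 & 0.74 & 0.497 & 0.577 & 0.21 & 0.29 & 0.71\\
Ref.~\cite{A17}, set (b) & $0^+$ & 5707 & 5801 & 0.75 & 0.458 & 0.672 & 0.18 & 0.36 & 0.64\\
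 & $1^+$ & 5757 & 5858 & 0.75 & 0.483 & 0.655 & 0.18 & 0.34 & 0.66\\ \hline
Ref.~\cite{A26}, set (a) & $0^+$ & 5699.6 & 5851 & 0.74 & 0.488 & 0.527 & 0.24 & 0.27 & 0.73\\
Ref.~\cite{A26}, set (b) & $0^+$ & 5699.6 & 5801 & 0.75 & 0.441 & 0.647 & 0.20 & 0.36 & 0.64\\ \hline
Ref.~\cite{SMS} & $0^+$ & 5698.9 & 5833 & 0.74 & 0.43 & 0.564 & 0.25 & 0.32 & 0.68\\
 & $0^+$ & 5698.9 & 5801 & 0.74 & 0.39 & 0.644 & 0.22 & 0.39 & 0.61\\
 & $0^+$ & 5698.9 & 5756 & 0.74 & 0.30 & 0.780 & 0.15 & 0.55 & 0.45
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:fits} reanalyzes the published amplitudes. For bare masses above 5.8 GeV, the bare probability is $0.27$--$0.39$, while $1-P$ is $0.48$--$0.61$. The two-meson component is then the larger one in every case. The bare state dominates only in the last row, where its mass is already below threshold. For the scalar states of Refs.~\cite{A17,SMS}, we have also computed $Z$ from the quoted $g$ through Eq.~\eqref{eq:Zn}. The two determinations agree to about 0.01.

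The spin splitting provides an independent check. Shifts of the constituent masses are a known probe of molecular structure~\cite{Cleven}. By Eq.~\eqref{eq:FH}, to first order,
\begin{equation}
M_{1^+}-M_{0^+}\simeq(1-Z)(m_{B^\ast}-m_B)+Z\,\delta m_0,
\end{equation}
where the bare splitting $\delta m_0$ is 32 MeV for set (a) and 57 MeV for set (b). With the values of $Z$ in Table~\ref{tab:fits} we obtain 41.6 and 49.5 MeV. The full numerical solutions of Ref.~\cite{A26} give 41.45 and 49.26 MeV. Using $1-P$ in place of $Z$ would give 38.4 and 51.8 MeV. It is thus $Z$ that controls how the quark model input reaches the physical masses.

\begin{table}
\caption{\label{tab:bounds}Upper bounds at $M=5698.9$ MeV, rounded upwards. They hold for any couplings and any number of bare states with masses of at least $m_0$. The first two rows are optimal and also hold with $\bar B_s\eta$.}
\begin{ruledtabular}
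\begin{tabular}{lccc}
$m_0$ [MeV] & 5801 & 5830 & 5851\\
$d$ [GeV$^2$] & 1.174 & 1.511 & 1.757\\ \hline
$Z/(1-P)$, Eq.~\eqref{eq:I} & 0.70 & 0.64 & 0.60\\
$Z$, Eq.~\eqref{eq:II}, $g\le34.5$ GeV & 0.50 & 0.39 & 0.34\\
$Z$, Eq.~\eqref{eq:III}, $|a_0|\le0.85$ fm & 0.54 & 0.41 & 0.35\\
$Z$, Eq.~\eqref{eq:III}, $|a_0|\le0.95$ fm & 0.59 & 0.46 & 0.40
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to the bounds, collected in Table~\ref{tab:bounds}. The coupling is much more stable than $P$. Ref.~\cite{SMS} quotes $g=33.7$--$34.5$ GeV. Eq.~\eqref{eq:sum} applied to the fits of Ref.~\cite{A26}, with their $f=92.21$ MeV, gives 32.2 and 32.6 GeV. We therefore take $32\le g\le34.5$ GeV. In this range $h^2=0.42$--$0.49$, so a state with no bare component at all would have $P=0.51$--$0.58$. A value of $P$ near one half is not, by itself, evidence for a $b\bar s$ core.

With $g\le34.5$ GeV, Eq.~\eqref{eq:II} yields
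\begin{equation}
1-Z\ge0.50,\quad0.61,\quad0.66
\end{equation}
for $m_0=5801$, 5830 and 5851 MeV. These masses span the CQM range considered in Ref.~\cite{A17}. No choice of regulator, couplings or radial excitations can lower these numbers. Equality in Eq.~\eqref{eq:II} occurs for natural couplings, $c=0.48$--$0.59$.

The last two rows of Table~\ref{tab:bounds} use the LQCD value $a_0=-0.85(10)$ fm~\cite{Lang} and no fitted coupling. They are somewhat weaker, and they show the same trend.

Finally, take a sharp cutoff $\Lambda\ge0.5$ GeV, for which $\varphi_0=1.056$. Eq.~\eqref{eq:IVb} gives $\xi\ge0.418$ and $-G'\ge4.12\times10^{-4}$ GeV$^{-2}$. For $g\ge32$ GeV, Eq.~\eqref{eq:IV} then implies $Z\le0.32$, whatever the bare masses above $M$. The larger values in Table~\ref{tab:fits} taken from Ref.~\cite{SMS} arise with cutoffs of 0.30--0.45 GeV.

Three limitations should be kept in mind. First, $Z$ refers to the fields of the chiral Lagrangian in which the CQM masses are inserted, and it would change under a field redefinition. Second, Eq.~\eqref{eq:II} is inversely proportional to the contact attraction. Replacing $f$ by $f_K\simeq110$ MeV would relax it by a factor 1.4, and higher chiral orders would also modify $W$. Eq.~\eqref{eq:I} is free of this uncertainty, since in one channel it needs only $W'\ge0$. Third, the range of $g$ is taken from fits. It is an observable, and a direct LQCD determination can be inserted in Eq.~\eqref{eq:II} as it stands.

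\section{Conclusions}

We have studied the structure of the even-parity $\bar B_s$ doublet in chiral ladder amplitudes with bare quark model states. The compositeness $P=-g^2G'$ omits the kaon number carried by the derivative vertices, which is about 0.2 here. The two-meson probability of the amplitudes of Refs.~\cite{A17,A26} is therefore 64--73\%, where 44--52\% had been quoted. The spin splittings computed in Ref.~\cite{A26} confirm this decomposition.

We have also replaced these single-model values by bounds. Eqs.~\eqref{eq:I} and \eqref{eq:II} hold for any regulator and any bare spectrum above $m_0$, they are optimal, and they remain valid with the $\bar B_s\eta$ channel. With the leading chiral kernel and $g\le34.5$ GeV, the LHCb state is at least half molecular whenever the bare masses are 5801 MeV or more, and at least 66\% molecular if they are 5851 MeV or more. We have not improved the mass predictions, and the bounds allow a vanishing bare component. The single-channel derivations apply unchanged to the $D_{s0}^\ast(2317)$ and $D_{s1}(2460)$.

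\end{document}
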